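\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}}

\title{Hardness of Streamed Planarity via 3-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A stream of edges $e_1,\dots,e_m$ is \emph{$\omega$-stream planar} if it can be displayed, $\omega$ consecutive edges at a time, without crossings and without ever moving a vertex or a visible edge. Da Lozzo and Rutter proved that testing this property is \NP-complete for a constant window size, which they estimate at $112$. Their reduction starts from {\sc 3-SAT} and combines several gadgets that evolve over many phases.

We give a short proof that the problem is \NP-complete for every fixed $\omega\geq 40$. The reduction starts from {\sc 3-Coloring} and has a single gadget, a hexagonal bipyramid with two subdivided edges.
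\end{abstract}

\section{Introduction}

We study the problem of drawing a graph whose edges pass through a sliding window. A \emph{streamed graph} consists of a vertex set $V$ and a sequence $e_1,\dots,e_m$ of distinct edges on $V$. For a \emph{window size} $\omega\le m$, the graph visible at time $i=1,\dots,m-\omega+1$ is $G_i=(V,\{e_i,\dots,e_{i+\omega-1}\})$. The streamed graph is \emph{$\omega$-stream planar} if the graphs $G_i$ have planar drawings such that any two consecutive drawings agree on all vertices and on all shared edges.\footnote{The index range in~\cite{dr} stops one window earlier. Appending one dummy edge to our stream adapts the reduction to that convention.} The {\sc Streamed Planarity} Problem is to decide whether this is the case.

When $\omega$ is fixed, only constantly many edges are visible at a time, and none of them lasts. A hardness proof must therefore preserve an unbounded amount of information while the edges are continually replaced.

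\smallskip
\noindent\textbf{Related Work.}
The problem is due to Da Lozzo and Rutter, who proved that it is \NP-complete for some constant window size $\omega_0$, and estimated that $\omega_0=112$ suffices~\cite[Theorem~2]{dr}. We know of no other proof of this theorem. They first design a \emph{persistent edge}, a barrier that can be renewed from the inside. From persistent edges they build a cage with two cells, which store the true and the false literals of a {\sc 3-SAT} formula as isolated vertices. A clause gadget with $48$ edges is then rebuilt in several rounds, so that indicator vertices can move between its faces. A further construction transfers its literals into the cage, and two kinds of tests enforce consistency. Their paper also treats a variant with permanent backbone edges, which we do not consider.

{\sc Streamed Planarity} is a special case of {\sc Weak Realizability}, where one seeks a drawing of a graph in which prescribed pairs of edges do not cross. That problem is \NP-hard~\cite{k} and belongs to \NP~\cite{sss}. Hardness is also known for simultaneous embedding with fixed edges of three graphs~\cite{gjpss} and for weak temporal sequences of $2$-connected graphs~\cite{ct}. These last two reductions use a bounded number of large graphs, so they do not apply to a window of constant size.

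\smallskip
\noindent\textbf{Our Contributions.}
We give a short proof of the theorem of Da Lozzo and Rutter, with an explicit stream, for every fixed $\omega\geq 40$.

Two ideas come from~\cite{dr}. The first is to store information in the faces that contain the isolated vertices. The second is the mechanism of the persistent edge: a barrier is formed by paths of length~$2$ between two fixed vertices, and edges joining these paths restrict where further paths can be drawn.

The new idea is to put three barriers between the \emph{same} two vertices and to renew them all at once, \emph{without prescribing which old cell corresponds to which new cell}. We can then require that a vertex $x$ lie in the first cell and a vertex $y$ in the second. Since the cells may be renumbered at every renewal, this says only that $x$ and $y$ lie in different cells, which is the constraint of {\sc 3-Coloring}. No clause gadget, transfer step, or consistency test is needed.

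\section{Preliminaries}

A \emph{drawing} maps the vertices of a graph to distinct points and the edges to simple curves that join their endpoints and contain no other vertex. Two edges \emph{cross} if their interiors intersect. We draw on the sphere, which is equivalent to drawing in the plane by stereographic projection from an unused point.

The \emph{union graph} of a stream is $(V,\{e_1,\dots,e_m\})$. Each edge is visible during a single interval of time. Hence, superimposing the drawings of the graphs $G_i$ shows that a stream is $\omega$-stream planar if and only if its union graph has a drawing in which
\[
 e_i \text{ crosses } e_j \quad\Longrightarrow\quad |i-j|\geq\omega .
\]
We call such a drawing \emph{valid}.

We use two standard consequences of the Jordan curve theorem. First, six internally disjoint simple curves between two points $N$ and $S$ cut the sphere into six open regions, each bounded by two of the curves. We call these regions \emph{lunes}. Second, if a simple curve through a lune joins interior points of its two bounding curves, then it meets every curve from $N$ to $S$ through that lune.

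The {\sc 3-Coloring} Problem asks whether the vertices of a graph can be given three colors so that adjacent vertices have different colors. It is \NP-complete~\cite{gjs}, and we may assume that the input has no isolated vertex.

\section{Complexity}

We now prove the theorem. As observed in~\cite{dr}, a result of this kind implies that {\sc Weak Realizability} is \NP-complete even if each edge occurs in a bounded number of prescribed pairs. Our window size gives the bound $2\cdot 39=78$.

\begin{theorem}
For every fixed $\omega\geq 40$, {\sc Streamed Planarity} with window size $\omega$ is \NP-complete.
\end{theorem}

\begin{proof}
For membership in \NP, guess a planar embedding of each $G_i$, that is, a rotation system together with the relative positions of the components. Check that consecutive embeddings agree on their common graph. This suffices, as in~\cite{js}, because two planar drawings with the same embedding differ by a homeomorphism of the sphere, so each drawing in turn can be aligned with its predecessor. (Membership also follows from~\cite{sss}, as noted in~\cite{dr}.)

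For hardness, let $H$ be an instance of {\sc 3-Coloring} with $k\geq 1$ edges and no isolated vertex. Write down the list of its edges twice in a row, obtaining $x_1y_1,\dots,x_{2k}y_{2k}$.

\medskip
\noindent\emph{The stream.}
Start with the vertices of $H$ and two \emph{poles} $N$ and $S$. For $t=1,\dots,2k$, \emph{gadget $t$} has six new vertices $p_1,\dots,p_6$ (we omit their index $t$) and consists of the following paths:
\begin{itemize}
\item six \emph{meridians} $Np_iS$, whose $12$ edges form the set $K_t$;
\item three \emph{cell links} $p_1x_tp_2$, $p_3y_tp_4$, $p_5p_6$, whose $5$ edges form the set $C_t$;
\item three \emph{wall links} $p_2p_3$, $p_4p_5$, $p_6p_1$, whose $3$ edges form the set $W_t$.
\end{itemize}
Set $C_0=W_{2k+1}=\emptyset$ and $r=\omega-24\geq 16$. For $t=0,\dots,2k$, let $R_t$ be a \emph{block} of exactly $r$ edges that begins with $W_{t+1}$, ends with $C_t$, and is filled in between with \emph{dummy edges}, each joining $N$ to a new leaf. The stream is
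\[
 R_0,\ K_1,\ R_1,\ K_2,\ R_2,\ \dots,\ K_{2k},\ R_{2k},
\]
where the order within each $K_t$, $C_t$, and $W_t$ is arbitrary. It has $O(k)$ edges, all distinct, and can be constructed in polynomial time. Note that $K_t,R_t,K_{t+1}$ fill exactly one window; see Fig.~\ref{fig:window}. We show that $H$ is $3$-colorable if and only if the union graph has a valid drawing.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.92cm,y=0.92cm,font=\scriptsize]
\foreach \m in {0,4,8}{
  \fill[black!10] (\m-0.7,-1.1) rectangle (\m+0.7,1.1);
  \draw (\m-0.7,-1.1)--(\m-0.7,1.1) (\m+0.7,-1.1)--(\m+0.7,1.1);
  \draw[dashed] (\m-1.3,-1.1)--(\m-1.3,1.1) (\m+1.3,-1.1)--(\m+1.3,1.1);
}
\draw[black!50,line width=2pt] (-2,1.1)--(10,1.1) (-2,-1.1)--(10,-1.1);
\node[right] at (10,1.1) {$N$};
\node[right] at (10,-1.1) {$S$};
\foreach \xa/\xb in {-0.7/0,0/0.7,3.3/4,4/4.7,7.3/8.7}{
  \draw[very thick] (\xa,0) to[bend left=60] (\xb,0);}
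\foreach \xa/\xb in {1.3/2.7,5.3/6.7}{
  \draw[very thick,densely dashed] (\xa,0) to[bend left=60] (\xb,0);}
\draw[very thick,densely dashed] (9.3,0) to[out=60,in=180] (10,0.35);
\draw[very thick,densely dashed] (-2,0.35) to[out=0,in=120] (-1.3,0);
\foreach \xa/\lab in {-0.7/p_1,0/x_t,0.7/p_2,3.3/p_3,4/y_t,4.7/p_4,7.3/p_5,8.7/p_6,
  -1.3/q_4,1.3/q_3,2.7/q_2,5.3/q_1,6.7/q_6,9.3/q_5}{
  \fill (\xa,0) circle (1.8pt);
  \node[fill=white,inner sep=1pt] at (\xa,-0.32) {$\lab$};}
\end{tikzpicture}
\caption{A drawing of the window $K_t,R_t,K_{t+1}$, without dummy edges and isolated vertices. The left and right sides are identified, and each horizontal bar is a pole. The edges of $K_t$ and $C_t$ are solid, and those of $K_{t+1}$ and $W_{t+1}$ are dashed. The cells of gadget $t$ are shaded. The vertex $p_i$ of gadget $t+1$ is labeled $q_i$; the two numberings need not be aligned.}
\label{fig:window}
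\end{figure}

\medskip
\noindent\emph{From a drawing to a coloring.}
Suppose that a valid drawing exists. The sequences $R_{t-1},K_t$ and $K_t,R_t$ each fit into a window. Hence the meridians of gadget $t$ bound six lunes, and each link of gadget $t$ is a simple curve through one of them. A lune has only two of the vertices $p_i$ on its boundary, and no two links have the same pair of ends. So each lune contains exactly one link. Call the lune a \emph{cell} or a \emph{wall} according to the type of this link. In particular, $x_t$ and $y_t$ lie in different cells of gadget $t$. The key fact is that, for $1\le t<2k$,
\begin{equation}\label{eq:grow}
\text{every cell of gadget $t$ is contained in a cell of gadget $t+1$.}
\end{equation}
To see this, recall that no two edges of $K_t\cup W_{t+1}\cup C_t\cup K_{t+1}$ cross. Thus, apart from the poles, each meridian of either gadget lies in a single lune of the other. A meridian of gadget $t+1$ cannot lie in a cell of gadget $t$, since it would cross the link of that cell, which belongs to $C_t$. Therefore each cell of gadget $t$, together with the interiors of its two bounding meridians, is a connected set that avoids $K_{t+1}$, and so it lies in one lune of gadget $t+1$. This lune is not a wall, since otherwise the two meridians would cross its link, which belongs to $W_{t+1}$. This proves~\eqref{eq:grow}.

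Every vertex of $H$ equals $x_t$ or $y_t$ for some $t\leq k$. By~\eqref{eq:grow}, it lies in one of the three cells of gadget $k$; take this cell as its color. Every edge of $H$ equals $x_ty_t$ for some $t>k$. If its ends had the same color, then by~\eqref{eq:grow} they would lie in the same cell of gadget $t$, which is not the case. Hence the coloring is proper.

\medskip
\noindent\emph{From a coloring to a drawing.}
Suppose that $H$ has a proper $3$-coloring. Choose three disjoint closed intervals on the equator, and place each color class in the interior of its own interval. At each step $t=1,\dots,2k$, extend all three intervals slightly at both ends, keeping them disjoint. The vertices $x_t$ and $y_t$ lie in different intervals, and any two of the three intervals are neighbors on the equator. So we can go around the equator, in one of the two directions, traversing first the interval of $x_t$, then that of $y_t$, and then the third. Place the vertices $p_1,\dots,p_6$ of gadget $t$ at the six current endpoints, in this order. Then $p_1,x_t,p_2,p_3,y_t,p_4,p_5,p_6$ cut the equator into eight arcs, one for each edge of $C_t\cup W_t$. The arcs of $C_t$ make up the three intervals at step $t$, and the arcs of $W_t$ are the three gaps between them.

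Put $N$ and $S$ at the poles of the sphere, and draw all meridians along lines of longitude. Draw each edge of a link as an \emph{arch} over its arc, that is, as a curve whose interior lies in one open hemisphere, avoids the pole, and uses only longitudes interior to the arc. The arches of block $R_t$ go in the northern hemisphere if $t$ is even, and in the southern one if $t$ is odd. Draw the dummy edges along unused longitudes, so short that they meet no arch.

No two meridians cross, and no dummy edge is crossed. This leaves three kinds of crossings.
\begin{enumerate}
\item \emph{Two arches cross.} Arches in one block $R_t$ lie over internally disjoint arcs, because the intervals at step $t$ are disjoint from the gaps at step $t+1$. Arches in consecutive blocks lie in opposite hemispheres. Hence a whole window $K_t,R_t,K_{t+1}$ separates the two crossing edges in the stream.
\item \emph{An edge of $C_t$ crosses an edge of $K_s$.} Then an endpoint from step $s$ is interior to an interval at step $t$, so $s<t$. The two edges are separated in the stream by $R_{t-1}$, by $K_t$, and by the first $r-5$ edges of $R_t$. These are $2r+7$ edges.
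\item \emph{An edge of $W_t$ crosses an edge of $K_s$.} Then an endpoint from step $s$ is interior to a gap at step $t$, so $s>t$. The two edges are separated in the stream by the last $r-3$ edges of $R_{t-1}$, by $K_t$, and by $R_t$. These are $2r+9$ edges.
\end{enumerate}
Since $r\geq16$, we have $2r+7\geq r+23=\omega-1$. In every case, at least $\omega-1$ edges lie between the two crossing edges, so their positions differ by at least $\omega$. The drawing is therefore valid.
\qed
\end{proof}

\begin{thebibliography}{9}

\bibitem{ct}
Carmesin, J., Turner, W.J.: Hardness of planarity for weak temporal sequences of 2-connected graphs. arXiv:2512.06403 (2025)

\bibitem{dr}
Da Lozzo, G., Rutter, I.: Planarity of streamed graphs. arXiv:1501.07106 (2015). Journal version in Theor. Comput. Sci. 799 (2019). Our descriptions and theorem numbers refer to the arXiv version.

\bibitem{gjs}
Garey, M.R., Johnson, D.S., Stockmeyer, L.: Some simplified NP-complete graph problems. Theor. Comput. Sci. 1(3), 237--267 (1976)

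\bibitem{gjpss}
Gassner, E., J\"unger, M., Percan, M., Schaefer, M., Schulz, M.: Simultaneous graph embeddings with fixed edges. In: WG 2006. LNCS, vol. 4271, pp. 325--335. Springer (2006)

\bibitem{js}
J\"unger, M., Schulz, M.: Intersection graphs in simultaneous embedding with fixed edges. J. Graph Algorithms Appl. 13(2), 205--218 (2009)

\bibitem{k}
Kratochv\'il, J.: String graphs. II. Recognizing string graphs is NP-hard. J. Comb. Theory Ser. B 52(1), 67--78 (1991)

\bibitem{sss}
Schaefer, M., Sedgwick, E., \v{S}tefankovi\v{c}, D.: Recognizing string graphs in NP. J. Comput. Syst. Sci. 67(2), 365--380 (2003)

\end{thebibliography}

\end{document}
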